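# The games for which propositional computability logic is complete

Claude

*Autonomous unpublished manuscript*

**Abstract**

Japaridze proved the completeness of the system **CL2** of computability logic by interpreting general atoms as $m\times m$ choice combinations of predicates. We determine which forms of games can take their place. **CL2** is complete for a class of game structures if and only if the class allows the two players to send each other arbitrarily long messages. A finite structure suffices for the formulas with at most $s$ positive and $t$ negative occurrences of each general atom if and only if it lets one player send one of $s$ messages while the other sends one of $t$. The smallest such structures have exactly $st$ maximal runs. If the structure may depend on the input, the optimal number drops to $\Theta(s\log(2t/s))$ for $s\le t$. For arbitrary classes of static games, completeness is tested by one explicit sequence of formulas.

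*MSC*: primary: 03B47; secondary: 03F50; 03B70; 68Q10; 91A05

*Keywords*: Computability logic; Game semantics; Completeness; Communication protocols

## 1 Introduction

This article builds on Japaridze's papers [4] and [5], whose terminology and notation we keep.

The main result of [5], Theorem 2.3, says that **CL2** proves a formula $F$ iff $F$ is valid. It also says where to find a counterexample when $F$ is unprovable. Elementary atoms can be interpreted as finitary $\Delta_2$ predicates, and general atoms as games
$$(A^1_1\sqcup\dots\sqcup A^1_m)\sqcap\dots\sqcap(A^m_1\sqcup\dots\sqcup A^m_m)\tag{1}$$
built from such predicates. Here $m\geq 2$ bounds the number of occurrences of general atoms in $F$. Footnote 6 of [5] observes that it is enough to bound the occurrences of each atom separately.

Suppose now that we care only about problems of certain prescribed forms. **CL2** remains sound for them, but is it still complete? It is not complete for elementary problems, which validate $P\to P\wedge P$. It is complete for the problems (1). We find the boundary between these two situations. What matters is the amount of *two-way* communication that the rules of a game permit. We also find how small the games in a counterexample can be. With $n$ occurrences of each sign, (1) has $4n^2$ maximal runs, whereas a linear number turns out to be necessary and sufficient.

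Later completeness theorems have added quantifiers [6] and further connectives [7, 8], or replaced **CL2** by a cirquent calculus [9]. The strong completeness theorem of [6] again uses choice combinations of $\Delta_2$ predicates. To our knowledge, no necessary and sufficient condition on the games, and no optimal bound on their size, has been given before. The analogous question of which models are complete for the typed $\lambda$-calculus was studied by Statman [11] and Simpson [10].

## 2 Exchanges and the completeness of CL2

The language is that of [5], with elementary atoms, general atoms, $\top$, $\bot$ and the connectives $\neg,\wedge,\vee,\to,\sqcap,\sqcup$. We keep formulas in negation normal form and read other expressions as abbreviations. This changes neither the games denoted nor the signs of occurrences. A formula is **general-base** iff it has no nonlogical elementary atoms. It is **stable** iff it becomes a tautology when its surface $\sqcap$-subformulas are replaced by $\top$, and its surface $\sqcup$-subformulas and surface general literals by $\bot$. The rules of **CL2** are:

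**(a)** Infer a stable $F$ from all the results of replacing one surface $\sqcap$-subformula of $F$ by one of its components.

**(b)** Infer $F$ from a result of replacing one surface $\sqcup$-subformula by one of its components.

**(c)** Infer $F$ from a result of replacing one surface literal $P$ and one surface literal $\neg P$ by $q$ and $\neg q$, where $P$ is general and $q$ is a new nonlogical elementary atom.

The **instances** of a game $A$ are the constant games $e[A]$ obtained by fixing an input $e$. Let $\mathcal C$ be a nonempty class of constant static games. A **$\mathcal C$-interpretation** sends each general atom to a game all of whose instances are in $\mathcal C$. A formula is **$\mathcal C$-valid** iff it is computable under every $\mathcal C$-interpretation. We say that **CL2** is **complete for** $\mathcal C$ iff it proves all $\mathcal C$-valid formulas.

Throughout, $s,t\ge1$. An **$(s,t)$-formula** has at most $s$ positive and at most $t$ negative occurrences of each general atom. **CL2** is **$(s,t)$-complete for** $\mathcal C$ iff it proves all $\mathcal C$-valid $(s,t)$-formulas.

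A **structure** is the set of legal runs of a constant static game. It may be infinite or undecidable, and it may allow both players to move in the same position. Its **width** is the number of its maximal runs. When a structure or a class of structures is written in place of $\mathcal C$, we mean the class of all constant static games with those structures.

**Definition 2.1** An **$(s,t)$-exchange** is a finite nonempty prefix-closed set of positions, called **nodes**, each carrying a nonempty rectangle $I\times J$, such that:

1. The empty position carries $\{1,\dots,s\}\times\{1,\dots,t\}$, and each leaf carries a single pair.
2. All moves leading from a given node to its children are made by the same player, the **speaker** of the node.
3. If the speaker is $\bot$, the children inherit $J$ and their first coordinates partition $I$. If the speaker is $\top$, they inherit $I$ and their second coordinates partition $J$. A node may have just one child.

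A set of runs **admits** $(s,t)$ iff it includes an $(s,t)$-exchange.

Thus an exchange is a protocol in the sense of Yao [12], by which $\bot$ reveals a number $i\le s$ and $\top$ reveals a number $j\le t$. It has exactly $st$ leaves. The same trees occur in graph theory as the decomposition trees of box cographs; see [2].

For a position $\Phi\in S$, let $S_\Phi=\{\Gamma\mid\langle\Phi,\Gamma\rangle\in S\}$. Call a structure $S$ **transparent** iff some algorithm, given $\Phi\in S$ and $s,t$, decides whether $S_\Phi$ admits $(s,t)$. Every structure of finite width is transparent. Indeed, only pairs with $st$ at most the width can be admitted, and all but finitely many $S_\Phi$ admit only $(1,1)$.

**Example 2.2** The structure of
$$(A^1_1\sqcup\dots\sqcup A^1_b)\sqcap\dots\sqcap(A^a_1\sqcup\dots\sqcup A^a_b),\tag{2}$$
where one-term operators are omitted, admits $(s,t)$ iff $s\le a$ and $t\le b$.

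The structure of a sufficiently long zigzag $p_1\sqcup(p_2\sqcap(p_3\sqcup\cdots))$ admits both $(n,1)$ and $(1,n)$. No zigzag admits $(2,2)$: at the first branching of such an exchange, one child would be a terminal position carrying two pairs.

We can now state the main result. Logarithms written $\log$ are binary.

**Theorem 2.3**

*a) If a structure $S$ admits $(s,t)$, then* **CL2** *is $(s,t)$-complete for $S$. Furthermore, every unprovable $(s,t)$-formula is incomputable under an interpretation that sends general atoms to games (2) with $a=s$, $b=t$, and in which all predicates are Boolean combinations of unary $\Sigma_1$ predicates.*

*b) If $S$ is transparent, then* **CL2** *is $(s,t)$-complete for $S$ iff $S$ admits $(s,t)$.*

*c) For any nonempty class $\mathcal S$ of structures,* **CL2** *is complete for $\mathcal S$ iff, for every $n$, some member of $\mathcal S$ admits $(n,n)$.*

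*d) The least width of a single structure for which* **CL2** *is $(s,t)$-complete is $st$. For $s\le t$, the least $w$ such that* **CL2** *is $(s,t)$-complete for the class of all structures of width at most $w$ satisfies*
$$\tfrac14\,s\log\frac{2t}{s}\ \le\ w\ \le\ 4\,s\log\frac{2t}{s}.$$
*For $s>t$, interchange $s$ and $t$ in these bounds.*

*Clauses (b)–(d) remain true when only general-base formulas are considered.*

Clause (a) contains the completeness theorem of [5]. By (b), the number $m$ in (1) can be lowered from $s+t$ to $\max(s,t)$, and no further. By (c), **CL2** is incomplete for zigzags, even though they give each player arbitrarily many choices. We do not determine the exact value of $w$ in (d).

Two other features of the theorem cannot be improved.

**Proposition 2.4**

*a) Transparency cannot be omitted from Theorem 2.3(b):* **CL2** *is $(1,4)$-complete for some structure that does not admit $(1,4)$.*

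*b) For every $l$, some unprovable formula without general atoms is computable whenever its atoms are interpreted as Boolean combinations of at most $l$ finitary $\Sigma_1$ predicates.*

A class of games may also restrict winning conditions, as the class of all problems of computing a function does. The next theorem applies to all classes.

**Theorem 2.5** *There is an explicit sequence $K_1,K_2,\dots$ of unprovable formulas with the following property. For every unprovable $F$ there is an $n$ such that, for every $\mathcal C$, if $F$ is $\mathcal C$-valid then so is $K_n$. Hence* **CL2** *is complete for $\mathcal C$ iff no $K_n$ is $\mathcal C$-valid.*

Section 4 proves the positive parts of Theorem 2.3, along with Proposition 2.4. Section 5 proves the negative parts, and Section 6 proves Theorem 2.5.

## 3 Technical preliminaries

### 3.1 Delays and uniformity

A run $\Delta$ is a **$\wp$-delay** of $\Gamma$ iff each player makes the same sequence of moves in both runs, and every $\wp$-move that comes after a given $\neg\wp$-move in $\Gamma$ also does so in $\Delta$. A constant game is static iff, for both players $\wp$, all $\wp$-delays of $\wp$-won runs are $\wp$-won. A run is **$\wp$-illegal** iff its first illegal move is made by $\wp$. Such a run is lost by $\wp$.

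**Fact 3.1** ([3, Lemma 4.7]; [5, Lemma 3.12]) *Let $\Delta$ be a $\wp$-delay of $\Gamma$. In any structure, if $\Delta$ is $\wp$-illegal then so is $\Gamma$, and if $\Gamma$ is $\neg\wp$-illegal then so is $\Delta$.*

**Lemma 3.2** *A constant game whose set of legal runs is $S$ is static in each of the following cases:*

1. *$S$ is a structure, and the winner of a legal run depends only on the two players' sequences of moves.*
2. *In no position of $S$ do both players have legal moves.*

**Proof.** Let $\Delta$ be a $\wp$-delay of a $\wp$-won run $\Gamma$.

*Case 1.* By Fact 3.1, $\Delta$ is not $\wp$-illegal. If it is $\neg\wp$-illegal, then it is $\wp$-won. Otherwise Fact 3.1 shows that both runs are legal, so they have the same winner.

*Case 2.* Suppose $\Delta\ne\Gamma$. At the first place where they differ, $\Gamma$ has a $\wp$-move and $\Delta$ has a $\neg\wp$-move. If their common part is illegal, they have the same winner. Otherwise that $\wp$-move is legal, so the $\neg\wp$-move is not, and $\Delta$ is $\wp$-won. □

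An interpretation is **perfect** iff it sends all atoms to constant games. A **uniform solution of $F$ over $\mathcal C$** is an HPM that ignores its input and wins $F$ under every perfect $\mathcal C$-interpretation. Fix an effective list $\mathcal H_0,\mathcal H_1,\dots$ of all HPMs, and let $e_c=\langle c,0,0,\dots\rangle$.

**Lemma 3.3** *$F$ is $\mathcal C$-valid iff it has a uniform solution over $\mathcal C$.*

**Proof.** Instantiation commutes with the connectives, so a uniform solution wins $F$ under every $\mathcal C$-interpretation. Suppose there is no uniform solution. Then, for each $c$, there is a perfect $\mathcal C$-interpretation under which $\mathcal H_c$ fails to win $F$ on input $e_c$. Otherwise a machine simulating $\mathcal H_c$ on $e_c$ would be a uniform solution. Use the $c$th of these interpretations on the inputs beginning with $c$. The resulting $\mathcal C$-interpretation defeats every HPM. □

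### 3.2 Boards and refuters

A **board** of $F$ is an occurrence of a general literal. A $P$-board is **positive** if it is $P$ and **negative** if it is $\neg P$. During a play, choices bring $F$ down to a **current formula**. A board is **open** once it is a surface occurrence in that formula.

A legal move is either a choice by the appropriate player in a surface choice subformula, or a move on an open board. For a $P$-board $x$, let $\Gamma_x$ be the run played on $x$, with labels reversed if $x$ is negative. Thus $\Gamma_x$ is always a run of $P^*$. In it the machine has the role of $\top$ if $x$ is positive, and of $\bot$ otherwise. The board is **won** iff $\Gamma_x$ is won by the machine's role.

By the definitions of the connectives, a play made of moves of these two kinds is legal iff every $\Gamma_x$ is legal. The machine wins a legal play iff the final current formula is classically true when:

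- surface $\sqcap$-subformulas and won boards count as true;
- surface $\sqcup$-subformulas and lost boards count as false.

This evaluation is monotone in the values of the boards.

A **link** is a set consisting of one positive and one negative board of the same atom. A **state** consists of the choices made so far and a set $\mu$ of pairwise disjoint links. A **verdict** for a state is a pair $(v,Y)$ such that:

- $v$ is a truth assignment to the elementary atoms;
- $Y$ is a set of open boards that does not contain both members of any link of $\mu$;
- under $v$, the current formula evaluates to false whenever all boards of $Y$ are lost.

**Definition 3.4** A **refuter** for $F$ is a set $R$ of states such that:

1. $R$ contains the initial state, with no choices and no links.
2. $R$ is closed under making a $\sqcup$-choice, and under adding to $\mu$ a link disjoint from its members.
3. Each state in $R$ either has a verdict or is taken by some $\sqcap$-choice to a state in $R$.

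There are finitely many states, so a refuter can be built into an algorithm. For each state that has a verdict we fix one, and call it *the* verdict.

**Lemma 3.5** *Every unprovable formula has a refuter.*

**Proof.** Reserve a new elementary atom $q_\pi$ for each link $\pi$. For a state $\sigma$, form $E_\sigma$ from the current formula as follows: whenever both boards of a link $\pi\in\mu$ are open, replace them by $q_\pi$ and $\neg q_\pi$. Let $R$ consist of the states with $\mathbf{CL2}\nvdash E_\sigma$. Condition 1 is the hypothesis.

If $\sigma'$ results from $\sigma$ by adding a link, then $E_\sigma$ equals $E_{\sigma'}$ or follows from it by Rule **(c)**. If $\sigma'$ results from a choice, then the formula obtained by making that choice in $E_\sigma$ follows from $E_{\sigma'}$ by zero or more applications of Rule **(c)**. These observations and Rule **(b)** give condition 2.

Let $\sigma\in R$. If $E_\sigma$ is stable, then one of its premises under Rule **(a)** is unprovable, and the corresponding choice leads to a state in $R$. Otherwise take an assignment that witnesses instability, and let $Y$ consist of the open boards whose replacements are false under it. Since $q_\pi$ and $\neg q_\pi$ are not both false, this gives a verdict. □

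### 3.3 Switches

The following formulas imitate a finite sequential conjunction [7] within the language of **CL2**. For elementary literals $r,r'$, define the **switch** $G_k=G_k(r,r')$ by
$$G_1=r\sqcap r',\qquad G_{k+1}=D(r)\sqcap D(r'),$$
$$D(q)=\bigl(q\vee(u\sqcup\neg u)\bigr)\wedge\bigl((u\wedge G_k)\sqcap(\neg u\wedge G_k)\bigr).$$
Here $u$ is an auxiliary elementary atom, new for each level and each switch. Switches will always occur negatively, so the machine resolves the displayed $\sqcap$s and the environment resolves the displayed $\sqcup$s. By an **echo** we mean a choice in $u\sqcup\neg u$ that repeats the literal already chosen by the machine in the other conjunct of $D(q)$.

**Lemma 3.6** *In a play of $\neg G_k(r,r')$:*

1. *The machine can process up to $k$ successive requests, each for $r$ or for $r'$, so that the last requested literal (if any) is true whenever $G_k$ finally evaluates to true.*
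2. *Suppose the environment has made all available echoes and no other choices. Then, for some $q\in\{r,r'\}$ and some values of the auxiliary atoms, the current form of $G_k$ evaluates to true provided that $q$ is true.*

**Proof.** We use induction on $k$. Both clauses are clear for $G_1$, so consider $G_{k+1}$.

*Clause 1.* On the first request $q$, the machine chooses $D(q)$. It resolves the second conjunct as soon as another request arrives or the environment resolves $u\sqcup\neg u$. In the latter case it chooses the literal opposite to the environment's. All requests after the first are passed to the inner $G_k$. If there are any, the induction hypothesis applies. If there are none, then $u\sqcup\neg u$ ends unresolved or contradicts the second conjunct. So $D(q)$ can be true only if $q$ is.

*Clause 2.* Before the machine's first choice the switch is true. After that choice and before the second, its value is $q$. After the second choice and its echo, make the chosen $u$-literal true. The value is then that of the inner $G_k$. □

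### 3.4 Test formulas

Let $X$ be a finite set of boards, each belonging to some link within $X$. Write $L_x$ for the literal of $x$. For each link $\pi=\{x,y\}\subseteq X$, take new elementary atoms $f_\pi,r_{xy},r_{yx}$. Put
$$C_x=\Bigl(\bigwedge_{\pi\ni x}f_\pi\Bigr)\ \vee\ \bigsqcup_{\pi\ni x}\ \bigwedge_{\pi'\ni x,\ \pi'\ne\pi}f_{\pi'},$$
$$K^k_X=\Bigl(\bigwedge_{x\in X}C_x\wedge\bigwedge_{\{x,y\}}G_k(r_{xy},r_{yx})\Bigr)\to\bigvee_{x\in X}\Bigl(L_x\wedge\bigwedge_{\pi=\{x,y\}}(f_\pi\vee r_{xy})\Bigr).$$
Here $\pi,\pi'$ and $\{x,y\}$ range over links. An empty conjunction is $\top$, and a $\sqcup$ with just one component is written with that component twice. The boards of $K^k_X$ are exactly those of $X$, and all are open from the start.

We need two special cases:

- $K_{s,t}$ is $K^1_X$, where $X$ consists of $s$ copies of $P$ and $t$ copies of $\neg P$.
- $K_n$ is $K^n_X$, where $X$ consists of $n$ copies of each of $P_1,\neg P_1,\dots,P_n,\neg P_n$.

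A link $\pi=\{x,y\}$ is **challenged** once the environment has chosen $\pi$ in both $C_x$ and $C_y$. Challenged links are pairwise disjoint. The machine will operate each switch as in Lemma 3.6(1). A board $x$ is **protected** iff it belongs to no challenged link, or it belongs to a challenged link $\{x,y\}$ whose switch has $r_{xy}$ as its last request.

**Lemma 3.7**

1. *The machine wins a legal play of $K^k_X$ if, at the end, some protected board is won.*
2. *$K^k_X$ has a refuter.*

**Proof.** *Clause 1.* We may assume that the antecedent evaluates to true. If $\pi$ is unchallenged, then for some $x\in\pi$ it was not chosen in $C_x$. The truth of $C_x$ then implies $f_\pi$. If $x$ is protected and $\{x,y\}$ is challenged, then $r_{xy}$ is true by Lemma 3.6(1). So the disjunct belonging to a won protected board is true.

*Clause 2.* Call a choice by the environment *prescribed* iff it is an echo, or the choice of a link $\pi\in\mu$ in $C_x$ for some $x\in\pi$. Let $R$ consist of the states in which all choices made by the environment are prescribed. Conditions 1 and 2 of Definition 3.4 hold. So does condition 3 when a prescribed choice is still available.

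Suppose none is available. Make $f_\pi$ true iff $\pi\notin\mu$. Then every $C_x$ is true. By Lemma 3.6(2), we can make each switch true with exactly one of $r_{xy},r_{yx}$ true. Let $Y$ consist of the boards $x$ for which $\bigwedge_{\pi=\{x,y\}}(f_\pi\vee r_{xy})$ is true. No link of $\mu$ is included in $Y$, and the formula is false when all boards of $Y$ are lost. □

## 4 Completeness

**Lemma 4.1** *Suppose an $(s,t)$-formula $F$ has a refuter and a structure $S$ admits $(s,t)$. Then $F$ is not $S$-valid. If $S$ is the structure of (2) with $a=s$ and $b=t$, the counter-interpretation can be chosen as in Theorem 2.3(a).*

**Proof idea.** On each board the environment transmits the number of that board. At most two boards of an atom can then reach the same leaf of the exchange, and they have opposite signs. When this happens, the two boards are reported to the refuter as a link. Keeping boards apart by different choices is the idea of [5], and the diagonalization over inputs is that of [4].

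**Proof.** Fix a refuter $R$ and an $(s,t)$-exchange $\Pi\subseteq S$. Every run $\Gamma$ determines a **walk** in $\Pi$, which starts at the root. At a node with speaker $\wp$, look at the first unread $\wp$-move of $\Gamma$. If there is one and it leads to a child, read it and go to that child. Otherwise, or at a leaf, stop. Let $\nu(\Gamma)$ be the node where the walk stops. It depends only on the two players' sequences of moves, and it can only descend as $\Gamma$ grows. An open board $x$ **stands at** $\nu(\Gamma_x)$.

For each atom, number its positive boards by distinct $i\le s$ and its negative boards by distinct $j\le t$. Consider the following environment. It maintains a state in $R$ and, after each clock cycle of the machine, performs these actions in a fixed order until none applies:

**(E1)** If an open board stands at a node whose speaker is the environment's role, move on that board to a child. On positive board $i$ take the child with $i\in I$, and on negative board $j$ the child with $j\in J$.

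**(E2)** If a positive and a negative board of the same atom stand at the same leaf, add their link to $\mu$, unless it is there already.

**(E3)** If the state has no verdict, make a $\sqcap$-choice that keeps it in $R$.

The machine's $\sqcup$-choices are entered in the state. Its moves that are neither such choices nor moves on open boards are illegal, and are ignored.

Positive board $i$ always stands at a node with $i\in I$, because the moves of $\top$ do not change $I$. Likewise, negative board $j$ stands at a node with $j\in J$. So only these two boards of an atom can reach the leaf $(i,j)$. It follows that the links added by (E2) are disjoint.

*The environment is never the first to move illegally.* Suppose the play has been legal so far, and (E1) makes a move $\wp\alpha$ on a board $x$ standing at $\Phi$. Each earlier move of the environment on $x$ was read as soon as it was made. Hence the sequence $\Theta$ of unread moves of $\Gamma_x$ consists of $\neg\wp$-moves, and $\langle\Gamma_x,\wp\alpha\rangle$ is a $\wp$-delay of $\langle\Phi,\wp\alpha,\Theta\rangle$. The latter is not $\wp$-illegal, since $\langle\Phi,\wp\alpha\rangle\in S$. By Fact 3.1 the move is legal.

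Call the state, together with the nodes at which the open boards stand, the **record**. There are finitely many records, and a record once left never recurs. So the play of this environment against $\mathcal H_c$ on input $e_c$ has a final record $\rho_c$. None of (E1)–(E3) applies to it. Let $(v,Y)$ be its verdict.

On inputs beginning with $c$, interpret the elementary atoms according to $v$. For a general atom $P$, let the predicate $A^P_{ij}$ be true iff, in $\rho_c$, a negative $P$-board from $Y$ stands at the leaf $(i,j)$. Let $P^*$ have structure $S$, with the winner of a legal run $\Gamma$ defined as follows:

- If $\nu(\Gamma)$ is not a leaf, its speaker loses.
- If $\nu(\Gamma)$ is the leaf $(i,j)$, then $\top$ wins iff $A^P_{ij}$ is true.

This game is static by Lemma 3.2(1). When $S=\Pi$ is the structure of (2), $P^*$ is exactly the game (2) built from the $A^P_{ij}$.

We claim that $\mathcal H_c$ loses the above play. This is clear if the play is illegal, so assume it is legal and let $x\in Y$. If $x$ does not stand at a leaf, then the speaker is the machine's role, since (E1) does not apply. So $x$ is lost. If $x$ is negative and stands at a leaf, it is lost by the definition of $A^P_{ij}$. If $x$ is positive and stands at $(i,j)$, then $A^P_{ij}$ is false, for otherwise $Y$ would include a link added by (E2). Again $x$ is lost. Thus all boards of $Y$ are lost, and so is the play. As $c$ was arbitrary, $F^*$ is not computable.

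Finally, $\rho_c=\rho$ holds iff $\rho$ is reached and is not subsequently left. This is a difference of two $\Sigma_1$ conditions on $c$. Each of our predicates is a finite disjunction of such conditions. □

By the soundness of **CL2** [5], a formula with a refuter is therefore unprovable. In particular, **every $K^k_X$ is unprovable**.

**Lemma 4.2** *Let $s\le t$. Then* **CL2** *is both $(s,t)$-complete and $(t,s)$-complete for the class of structures of width at most $4s\log(2t/s)$.*

**Proof idea.** Negative boards need to be separated only when a positive board comes near them. Positions that are never visited need not be legal.

**Proof.** We treat an unprovable $(s,t)$-formula $F$. The other case results from interchanging the players and the signs of boards.

Let $\Pi$ be the exchange in which $\top$ repeatedly halves $J$, as evenly as possible, until it is a singleton. After that, $\bot$ names $i$ in one move. Use the environment of Lemma 4.1 with one restriction: it moves a negative $P$-board from a node only when that node lies on the walk of some positive $P$-board. Obtain $\rho_c$ and $(v,Y)$ as before.

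Let $S_{P,c}$ consist of the root and all nodes on the final walks of $P$-boards. On inputs beginning with $c$, interpret elementary atoms by $v$ and give $P^*$ the structure $S_{P,c}$. A legal run $\Gamma$ is $\top$-won iff some negative $P$-board from $Y$ stands at $\nu(\Gamma)$ in $\rho_c$. This game is static by Lemma 3.2(2).

Every move made by (E1) leads to a node of $S_{P,c}$, so the earlier proof of legality applies. In a legal play, the negative boards of $Y$ are lost by definition. In $\rho_c$, two opposite $P$-boards cannot stand at the same non-leaf node, since the restricted (E1) would apply to one of them. If they stand at the same leaf, they are linked. So the positive boards of $Y$ are lost too, and $F^*$ is not computable.

It remains to bound the width. Let $N$ be the number of nodes with speaker $\top$ on the walks of positive $P$-boards. Their depths are less than $\lceil\log t\rceil$, and at depth $d$ there are at most $\min(2^d,s)$ of them. Hence
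$$N\le 2^{\lceil\log s\rceil}-1+s\bigl(\lceil\log t\rceil-\lceil\log s\rceil\bigr)\le s\log(t/s)+3s-1.$$
No other node with speaker $\top$ has a child in $S_{P,c}$. So deleting the leaves of $\Pi$ from $S_{P,c}$ gives a tree with at most $N+1$ ends. Each node of this tree with speaker $\bot$ is an end. Its children in $S_{P,c}$ come from at most one negative board and from the positive boards passing through it. The width is therefore at most
$$N+1+s\le s\log(t/s)+4s\le4s\log(2t/s).\qquad\square$$

**Proof of Proposition 2.4.** *Clause (a).* Carry out the construction of Lemma 4.2 for all unprovable $(1,4)$-formulas $F$, with one change. The exchange used for $P$ against $\mathcal H_c$ begins with an extra move by $\bot$ that spells the triple $(F,P,c)$. Let $S$ be the union of all the resulting sets $S_{P,c}$. It is a structure by Lemma 3.2(2).

Here $N\le2$, and the last move of $\bot$ is forced. So at most three maximal runs of $S$ begin with any given move, and $S$ does not admit $(1,4)$. On the other hand, the proof of Lemma 4.2 still works when $P^*$ has the larger structure $S$, with winners defined through $\nu$ as before. It needs only that the environment's moves lead to legal nodes.

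*Clause (b).* Take $\neg G_{l+1}(p,\neg p)$. By Lemma 3.6(2), the states in which the environment has made only echoes form a refuter. So the formula is unprovable. If $p^*$ is a Boolean combination of $l$ finitary $\Sigma_1$ predicates, it has a computable approximation that changes at most $l$ times on each input. The machine requests whichever of $p,\neg p$ is false according to the current approximation, once at the start and once after each change. The last requested literal is false, so the machine wins by Lemma 3.6(1). □

## 5 Incompleteness

We now show how to win $K_{s,t}$ when the structure of $P$ permits too little communication. By Lemma 3.3, we may assume that $P$ denotes a constant static game. Let $S$ be its structure. Our strategies use neither the winning conditions nor the values of elementary atoms. We may also assume that the environment is not the first to move illegally.

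### 5.1 Teams

The copy-cat strategy [1, 5] keeps two boards in step. We extend it to larger groups.

A positive board $x$ **follows** a position $\Phi$ iff the current $\Gamma_x$ is a $\top$-delay of $\langle\Phi,\Theta\rangle$ for some sequence $\Theta$ of $\bot$-moves. These are the **pending** moves of $x$. For negative boards, interchange $\top$ and $\bot$. Further moves of the environment merely lengthen $\Theta$. A **team** $(U,V,\Phi)$ consists of a nonempty set $U$ of positive boards and a nonempty set $V$ of negative boards, all following the legal position $\Phi$.

To **run** a team, the machine examines its two sides alternately. If, on examining $U$, it finds a board without pending moves, it does nothing. Otherwise let $\alpha_1,\dots,\alpha_g$ be the distinct first pending moves, and let $U_1,\dots,U_g$ be the corresponding partition of $U$. The machine divides $V$ into possibly empty sets $V_1,\dots,V_g$, and plays $\alpha_i$ on each board of $V_i$. The boards of the **part** $U_i\cup V_i$ now follow $\langle\Phi,\bot\alpha_i\rangle$. If $g=1$, we regard the only part as the same team. If $g\ge2$, the team has **split**. Examination of $V$ is symmetric.

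These moves are legal. If $\langle\Phi,\bot\alpha_i\rangle$ were illegal, then by Fact 3.1 the runs on the boards of $U_i$ would already be $\bot$-illegal. So this position is legal. The new run on a board of $V_i$ is a $\bot$-delay of $\langle\Phi,\bot\alpha_i,\Theta\rangle$, where $\Theta$ consists of $\top$-moves. By Fact 3.1 it is not $\bot$-illegal.

**Lemma 5.1** *If a team is run forever without splitting, then one of its boards is won.*

**Proof.** Let $\Gamma$ be the limit of the team's positions. If $\Gamma$ has infinitely many $\bot$-moves, no move stays pending forever on any board of $U$. Otherwise, from some time on, the pending sequences in $U$ only grow, and each examination finds an empty one. So one of them stays empty forever. In either case, $\Gamma_x$ is a $\top$-delay of $\Gamma$ for some $x\in U$. Symmetrically, $\Gamma_y$ is a $\bot$-delay of $\Gamma$ for some $y\in V$. Since the game is static, $x$ is won if $\Gamma$ is $\top$-won, and $y$ is won otherwise. □

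Call a team **large** iff it has at least three boards. For $s+t\ge3$, consider the following process. Start with the team of all boards of $K_{s,t}$, at the empty position. Run all current teams in turn. After a split, keep the parts that are large teams and abandon the others. A **division rule** is an algorithm that chooses the divisions at splits. It is **safe for** $S$ iff, in legal plays with structure $S$, the process never runs out of teams.

**Lemma 5.2** *If one division rule is safe for every member of $\mathcal S$, then $K_{s,t}$ is $\mathcal S$-valid.*

**Proof.** The machine carries out the process and, between its steps, inspects newly challenged links one at a time. It ignores those that meet no current team.

Suppose no link ever meets a current team when inspected. There are only finitely many splits, so some team is run forever. Its boards belong to no challenged link, and one of them is won by Lemma 5.1.

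Otherwise let $\{x,z\}$ be the first inspected link that meets a current team $T$, say in $x$. We can find a board $y\in T\setminus\{x,z\}$ whose sign is opposite to that of $x$. If $z\notin T$, this is immediate. If $z\in T$, take a third board of $T$ as $y$, and interchange the names $x,z$ if necessary.

The machine now requests $r_{xz}$ and runs only the two-board team $\{x,y\}$, starting from the position of $T$. The board $y$ belongs to no link inspected so far. If a challenged link $\{y,z'\}$ is found later, the machine requests $r_{yz'}$. Thus $x$ and $y$ are both protected, and no switch receives more than one request. A two-board team cannot split, so one of $x,y$ is won.

In both cases Lemma 3.7(1) applies, and we have a uniform solution. □

### 5.2 Three division rules

Exchanges can be joined under a new root. This gives the following principle, along with its dual for $\top$-moves:

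> $(*)$ If $\alpha_1,\dots,\alpha_h$ are distinct legal moves of $\bot$ at $\Phi$, and each $S_{\langle\Phi,\bot\alpha_i\rangle}$ admits $(a_i,b)$, then $S_\Phi$ admits $(a_1+\dots+a_h,\,b)$.

Also, every $S_\Phi$ admits $(1,1)$. We describe each rule for an examination of $U$, the other case being symmetric.

**Lemma 5.3** *If $S$ is transparent and does not admit $(s,t)$, then $K_{s,t}$ is $S$-valid.*

**Proof.** Maintain a single team $(U,V,\Phi)$ such that $S_\Phi$ does not admit $(|U|,|V|)$. Such a team is large. By $(*)$, whenever $U$ is partitioned into $U_1,\dots,U_g$ with $g\geq1$, some $S_{\langle\Phi,\bot\alpha_i\rangle}$ does not admit $(|U_i|,|V|)$. Transparency allows the machine to find such an $i$ and to put $V_i=V$. This rule is safe. □

The next two rules require no knowledge of the structure.

**Lemma 5.4** *Suppose no member of $\mathcal S$ admits $(n,n)$, and let $s=t=(2n)^{n-1}$. Then $K_{s,t}$ is $\mathcal S$-valid.*

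**Proof.** Give each team a **goal** $(a,b)$, subject to
$$|U|\ge(2b)^{a-1},\qquad|V|\ge(2a)^{b-1}.\tag{3}$$
The initial goal is $(n,n)$. When $U$ is partitioned into $g$ sets, number them so that $U_1$ is largest, and put $h=\min(g,a)$. Part 1 gets the goal $(a-h+1,b)$, and parts $2,\dots,h$ get the goal $(1,b)$. If $b\ge2$, each of parts $2,\dots,h$ receives $2^{b-1}$ boards of $V$. All remaining boards of $V$ go to part 1.

Let us check (3) for part 1. If $h=a$, we need only $|U_1|\ge1$. If $h=g$, then $g\le2^{g-1}$ gives
$$|U_1|\ge(2b)^{a-1}/g\ge(2b)^{a-h}.$$
If $b=1$, then $V_1=V$ is nonempty, as required. If $b\ge2$, then
$$(2a)^{b-1}-(h-1)2^{b-1}\ge\bigl(2(a-h+1)\bigr)^{b-1},$$
so the division is possible and $V_1$ is large enough. For $b\ge2$, parts $2,\dots,h$ satisfy (3) too. Consequently every retained part satisfies (3), and every part with a goal other than $(1,1)$ is a large team.

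Let $S\in\mathcal S$. We claim that there is always a current team $(U,V,\Phi)$ whose goal is not admitted by $S_\Phi$. This holds initially. When such a team advances or splits, $(*)$ shows that one of its first $h$ parts has the same property. The goal of that part is not $(1,1)$, so the part is retained. Hence the rule is safe. □

For the last rule, put
$$\varphi(a,b)=(a+b)\ln(a+b)-a\ln a-b\ln b,\qquad\text{where }0\ln0=0.$$

**Lemma 5.5** *Given positive integers $a_1,\dots,a_g,b$ with $a=\sum a_i$, one can effectively find integers $b_i\ge0$ with sum $b$ such that*
$$\varphi(a,b)\le g-1+\sum_i\varphi(a_i,b_i).$$

**Proof.** Let $\theta_i=a_i/a$. Place $b$ objects independently into $g$ boxes with probabilities $\theta_i$, and let $b_i$ be the resulting counts. The rational number
$$\chi=\sum_i\frac{(b_i-b\theta_i)^2}{b\theta_i}$$
has expectation $\sum_i(1-\theta_i)=g-1$. So a finite search finds $b_i$ with $\chi\le g-1$. With $n=a+b$ and $n_i=a_i+b_i$, expansion gives
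$$\varphi(a,b)-\sum_i\varphi(a_i,b_i)=\sum_ib_i\ln\frac{b_i}{b\theta_i}-\sum_in_i\ln\frac{n_i}{n\theta_i}.$$
By $\ln z\le z-1$, the first sum on the right is at most $\chi$. By $\ln z\ge1-1/z$, the second is nonnegative. □

**Lemma 5.6** *Let $s\le t$ and $1\le w<\frac14s\log(2t/s)$. Then $K_{s,t}$ is valid for the class of structures of width at most $w$.*

**Proof.** The hypothesis implies $s+t\ge3$. Divide as in Lemma 5.5, with $a_i=|U_i|$ and $b_i=|V_i|$.

Suppose the process runs out of teams. Its splits form a finite tree, with $\ell$ leaves, say. The leaves are the abandoned parts. Their positions are legal and pairwise incomparable, so $\ell\le w$. Each abandoned part has an empty side or exactly one board of each sign. Its value of $\varphi$ is thus at most $2\ln2$. The sum of $g-1$ over all splits is $\ell-1$. Therefore
$$\varphi(s,t)\le\ell-1+2\ell\ln2<(1+2\ln2)\,w.$$
On the other hand, $\ln(1+z)\ge z\ln2$ for $0\le z\le1$, whence
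$$\varphi(s,t)=s\ln(1+t/s)+t\ln(1+s/t)\ge(\ln2)\,s\log(2t/s).$$
Since $\ln2/(1+2\ln2)>1/4$, this contradicts the bound on $w$. So the rule is safe. □

### 5.3 Removing elementary atoms

An embedding of mixed-base into general-base cirquents is given in [9]. We need one that stays within formulas and controls the numbers of occurrences.

**Lemma 5.7** *For every unprovable $(s,t)$-formula $F$, there is an unprovable general-base $(s,t)$-formula $F'$ that is $\mathcal C$-valid whenever $F$ is.*

**Proof.** For each nonlogical elementary atom $p$, replace the occurrences of the literal $p$ by distinct new general atoms $Q_1,\dots,Q_k$. Replace those of $\neg p$ by further new atoms $Q'_1,\dots,Q'_l$. Then add to the whole formula the disjunct
$$(\neg Q_1\vee\dots\vee\neg Q_k)\wedge(\neg Q'_1\vee\dots\vee\neg Q'_l),\tag{4}$$
reading an empty disjunction as $\bot$. Let $F'$ be the result. Each new atom occurs once with each sign.

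If we interpret every $Q_i$ as $p^*$ and every $Q'_j$ as $\neg p^*$, then $F'$ becomes the disjunction of $F^*$ with false predicates. So the validity of $F'$ would imply that of $F$, and $F'$ is unprovable.

Suppose $F$ has a uniform solution over $\mathcal C$. In $F'$, follow that solution for the choices and the old boards. Run the two boards of each new atom as a team, from the empty position, as soon as both are open.

Suppose all disjuncts (4) are lost. By Lemma 5.1, for each $p$, either all open positive boards $Q_i$ are won or all open positive boards $Q'_j$ are won. Make $p$ true in the first case, and false otherwise. Our solution wins $F$ under this assignment, and every true nonlogical elementary literal on the final surface has been replaced by a won board. By monotonicity, $F'$ is won. □

**Proof of Theorem 2.3.** Clause (a) follows from Lemmas 3.5 and 4.1. It gives the "if" parts of (b) and (c). Since $K_{s,t}$ is an unprovable $(s,t)$-formula, Lemmas 5.3 and 5.4 give the "only if" parts.

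For (d), the structure of (2) with $a=s$, $b=t$ has width $st$. A structure of smaller width is transparent and cannot contain the $st$ incomparable leaves of an exchange, so (b) excludes it. The bounds on $w$ are Lemmas 4.2 and 5.6; the proof of the latter is symmetric in the two signs.

The assertion about general-base formulas follows from Lemma 5.7. □

## 6 Arbitrary classes of games

It remains to prove Theorem 2.5, for the formulas $K_n$ of Section 3.4. We already know that they are unprovable.

**Proof idea.** Play a solution of $F$ against a refuter for $F$, using the boards of $K_n$ as the boards of $F$. The solution has to win one of the boards named in the final verdict. The switches allow us to protect all of those boards.

**Proof.** Let $R$ be a refuter for the unprovable formula $F$. Choose $n$ greater than the total number of boards and occurrences of choice subformulas in $F$. After renaming general atoms, identify the boards of $F$ with distinct boards of $K_n$ carrying the same literals. Suppose $F$ is $\mathcal C$-valid, and let $\mathcal M$ be a uniform solution of $F$ over $\mathcal C$.

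Our strategy for $K_n$ simulates a play of $F$ by $\mathcal M$. It maintains a state in $R$, in which $\mu$ consists of the challenged links whose boards both belong to $F$. Between simulated clock cycles it does the following:

1. While the state has no verdict, it makes a $\sqcap$-choice in the simulated play that keeps the state in $R$.
2. On each board open in the simulated play, it copies the moves of $\mathcal M$ to the real play, and the real environment's moves to the simulated play.
3. Let $(v,Y)$ be the current verdict. For each challenged link $\{x,y\}$ with $x\in Y$, it requests $r_{xy}$, unless this is already the latest request to that switch.

No challenged link is included in $Y$. So each switch receives at most one request per state. At most $n$ states occur, and Lemma 3.6(1) applies.

Consider a perfect $\mathcal C$-interpretation, and a real play in which the environment is not the first to move illegally. Let $\wp$ be the machine's role on a board. Once the moves of $\mathcal M$ have been copied, the real run on that board is a $\wp$-delay of the simulated run followed by the environment's uncopied moves. By Fact 3.1, legal moves therefore stay legal when copied in either direction. Being a solution, $\mathcal M$ is not the first to move illegally. Hence both plays are legal.

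Let $(v,Y)$ be the final verdict. The machine $\mathcal M$ wins the simulated play for all values of the elementary atoms, and in particular for $v$. So some $x\in Y$ is won in that play. The real run on $x$ is a $\wp$-delay of the simulated one, so $x$ is won in the real play too. It is protected by step 3. By Lemma 3.7(1), our strategy is a uniform solution of $K_n$ over $\mathcal C$, and $K_n$ is $\mathcal C$-valid by Lemma 3.3. □
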